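\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,times}

\def\R{\mathbb{R}}
\def\C{\mathbb{C}}
\def\Q{\mathbb{Q}}
\def\D{\mathbb{D}}
\def\H{\mathbf{H}}
\def\T{\mathcal{T}}
\def\G{\mathcal{G}}
\def\Z{\mathcal{Z}}
\def\DD{\mathcal{D}}
\def\dev{\mathrm{dev}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}

\begin{document}

\title{Meromorphic functions and differentials\\ on discrete Riemann surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A function theory is developed for the discrete Riemann surfaces of Gu, Luo, Sun and Wu. Any closed analytic condition on pencils or on differentials that can be met on all marked Riemann surfaces can be met exactly on all polyhedral surfaces, with at least the classical dimension and with the classical algebraic count. In particular, after at most $3g$ vertices are inserted, each polyhedral surface of genus $g$ is discrete conformal to a branched cover of the sphere with at most $(g+3)/2$ sheets. The number $3g$ is sharp.
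\end{abstract}

\section{Introduction}

\subsection{Statement of results}

The theory of compact Riemann surfaces has two halves. One is uniformization. The other is function theory, which starts from Riemann's theorem that every such surface is a branched cover of the sphere and continues with the theorems of Riemann--Roch, Jacobi and Brill--Noether. Gu, Luo, Sun and Wu \cite{glsw} defined discrete conformality for polyhedral surfaces and established the first half. They ended by asking for a theory of discrete conformal maps. For injective maps such a theory now exists, and it includes a Riemann mapping theorem and the uniformization of non-compact surfaces \cite{llrz}. This paper treats the second half. The results hold on every polyhedral surface, however coarse, and the solutions are exact.

Let $S$ be a closed oriented surface of genus $g$, and let $V\subset S$ be a set of $n\geq 1$ points with $\chi(S-V)<0$. Let $d$ be a \emph{PL metric} on $(S,V)$, that is, a flat cone metric with cone points in $V$. For a finite set $U\supset V$, the same metric is a PL metric on $(S,U)$, and we call the points of $U-V$ \emph{inserted vertices}. Replace each Delaunay triangle of $(S,U,d)$ by the decorated ideal triangle whose $\lambda$-lengths are its edge lengths. This gives a cusped hyperbolic metric $X(d,U)$ on $S-U$. By \cite{glsw}, two PL metrics on $(S,U)$ are discrete conformal exactly when these hyperbolic metrics agree.

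The construction also applies to a branched covering $f:S\to\hat\C$ whose critical points lie in $U$, with round disks of the sphere as circumdisks. It applies as well to the flat metric $|q|^{1/k}$ of a meromorphic $k$-differential $q$ whose zeros and poles lie in $U$. The resulting cusped surfaces are the \emph{domes} $X(f,U)$ and $X(q,U)$; see \S3.

\begin{definition}\label{def}
A discrete meromorphic function on $(S,V,d)$ is a finite set $U\supset V$ and a branched covering $f:S\to\hat\C$, with critical points in $U$, such that $X(f,U)=X(d,U)$.

A discrete $k$-differential is a finite set $U\supset V$ and a $k$-differential $q\neq0$, meromorphic for some complex structure on $S$ and with zeros and poles in $U$, such that $X(q,U)=X(d,U)$.
\end{definition}

Normalize $f$ so that $\infty\notin f(U)$. Then along the edges $vv'$ of the Delaunay triangulation of $f$ one has
\[
|f(v)-f(v')|=l(vv')\,e^{u(v)+u(v')}
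\]
for some $u:U\to\R$, where the lengths $l$ are obtained from the Delaunay lengths of $d$ by Ptolemy flips. Geometrically, $X(d,U)$ is bent along its edges, always in the same direction, into a closed ideal polyhedral surface in $\H^3$. If all poles of $q$ have order less than $k$, the second definition says that $|q|^{1/k}$ is a PL metric discrete conformal to $d$ in the sense of \cite{glsw}.

The classical objects form families over the Teichm\"uller space $T(V)$ of $(S,V)$, which has complex dimension $t=3g-3+n$. We use two of them.

\begin{itemize}
\item $\G_D$ is the space of pencils of degree $D$. A pencil on $Y\in T(V)$ is a plane $\langle s_0,s_1\rangle$ of sections of a line bundle of degree $D$. It determines $f=s_1/s_0$ up to a M\"obius transformation. Its Wronskian divisor $R$ has degree $2D+2g-2$ and is the ramification divisor of $f$ plus twice the base divisor. Put $U=V\cup\operatorname{supp}R$.
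\item $\DD_{k,m}$ is the space of pairs $(A,B)$ of effective divisors with $\deg B=m$ such that $A-B$ is the divisor of a $k$-differential $q$. Put $U=V\cup\operatorname{supp}A\cup\operatorname{supp}B$.
\end{itemize}
Both are complex spaces, and the projection $\pi$ to $T(V)$ is proper and has a relatively ample line bundle \cite[Ch.~XXI]{acg}. A point $z$ of either space is \emph{realized on} $d$ if it has a representative on $S$ satisfying definition \ref{def}. Representatives differ by isotopies fixing $V$, so the positions of the inserted vertices are among the unknowns. For a subset $\Z$, let $\Z(d)$ be the set of its points that are realized on $d$.

\begin{theorem}[Transfer principle]\label{main}
Let $\Z$ be a closed analytic subset of $\G_D$ or $\DD_{k,m}$.

(a) Suppose every fiber of $\pi:\Z\to T(V)$ is non-empty and has complex dimension at least $r$. Then for every PL metric $d$ on $(S,V)$, the set $\Z(d)$ is compact and non-empty, and $\dim\Z(d)\geq 2r$.

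(b) For almost every $d$, we have $\dim\Z(d)\leq 2(\dim_\C\Z-t)$. If $\dim_\C\Z<t$, then $\Z(d)$ is empty for almost every $d$.

(c) If $\Z$ has pure dimension $t$, then for every $d$ the algebraic number of points of $\Z(d)$ is the number of points in a generic fiber of $\pi$.
\end{theorem}

The algebraic number in (c) is the degree of a proper map that has $\Z(d)$ as a fiber; see \S5. We work out two cases.

\begin{theorem}[Discrete Brill--Noether theorem]\label{bn}
Let $D\geq1$ and $\rho=2D-g-2$.

(a) If $\rho\geq0$, then $\dim\G_D(d)\geq2\rho$ for every $d$, with equality for almost every $d$. If $\rho<0$, then $\G_D(d)$ is empty for almost every $d$.

(b) Let $\rho\geq0$, and let $v_1,\dots,v_\rho\in V$ be distinct. On every $d$ there is a realized pencil of degree $D$ with $R\geq v_1+\dots+v_\rho$. It has at most $3g$ inserted vertices.

(c) For almost every $d$, each discrete meromorphic function has at least $3g$ inserted vertices.
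\end{theorem}

With $D=\lfloor(g+3)/2\rfloor$, part (b) is a discrete Riemann existence theorem: \emph{every polyhedral surface of genus $g$ carries a discrete meromorphic function of degree at most $(g+3)/2$ with at most $3g$ inserted vertices.} For even $g$, the algebraic number of these pencils is Castelnuovo's number $g!/\big((g/2)!\,(g/2+1)!\big)$. For $g=0$ nothing is inserted, and (b) gives discrete rational maps of degree $D$ with any $2D-2$ prescribed critical vertices. Their algebraic number is the Catalan number $\frac1D\binom{2D-2}{D-1}$. The case $g=0$, $D=1$ is the existence part of Rivin's theorem on ideal polyhedra \cite{rivin}.

For an effective divisor $P$ supported in $V$, let $h$ be the dimension of the space of $k$-differentials with poles bounded by $P$. By the Riemann--Roch theorem it does not depend on $Y\in T(V)$.

\begin{theorem}[Discrete Riemann--Roch and Jacobi theorems]\label{rr}
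Suppose $h\geq1$.

(a) Consider the discrete $k$-differentials on $d$ with poles bounded by $P$, whose inserted vertices are their zeros outside $V$. Up to constant factors they form a compact set of dimension at least $2(h-1)$. Equality holds for almost every $d$.

(b) For each effective divisor $E$ of degree $h-1$ supported in $V$, and every $d$, one of them satisfies $\operatorname{div}q+P\geq E$. It has at most $g$ inserted vertices, and at most $g-1$ if $k=1$ and $P=0$.
\end{theorem}

For example, after at most $g-1$ vertices are inserted, every polyhedral surface of genus $g\geq1$ is discrete conformal to a translation surface. Taking $k=4$ and $g\geq2$ gives a discrete conformal metric whose holonomy consists of quarter turns, with $7g-8$ of its $8g-8$ zeros placed at will on $V$. This is the holonomy condition for quadrilateral meshing, which is approached in \cite{lei} through the classical Abel--Jacobi condition.

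Riemann--Roch theorems are known in linear discrete complex analysis \cite{bs} and for graphs \cite{bakernorine}. They concern objects other than maps preserving the discrete conformal structure. For circle packings, Ashe, Crane and Stephenson \cite{acs} observed that discrete Weierstrass and Ahlfors functions may fail to exist if branching occurs only at vertices, and they proposed letting the branch points move. Inserted vertices follow that idea. Bobenko, Sechelmann and Springborn \cite{bss} compute discrete uniformizations of given branched covers, which is the direction opposite to ours. Lam and Lutz \cite{ll} study locally convex ideal polyhedral surfaces with a prescribed cusped metric, allowing monodromy. We know of no earlier general existence theorem for the objects of definition \ref{def} in positive genus.

The proof starts from a classical object, passes to its dome, and returns to a classical surface by the theorem of \cite{glsw}. This defines a map $\psi:\Z\to T(V)$ whose fibers are the sets $\Z(d)$. The main work is to show that a surface and its dome pinch the same curves. It follows that $\psi$ stays continuous when vertices collide and is properly homotopic to $\pi$. Properness of a map to Teichm\"uller space plays a similar role for grafting in \cite{tanigawa} and for circle patterns in \cite{sy}.

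These are existence theorems. The proof gives no algorithm and no upper bound for the number of solutions, and we do not treat convergence under refinement.

\subsection{Notations and conventions}

For a finite set $U\supset V$, $T(U)$ is the space of complex structures on $S$ up to isotopies fixing $U$. We identify it with the space of complete finite area hyperbolic metrics on $S-U$. Mapping classes fix $U$ pointwise. The point of $T(V)$ given by the conformal structure of $d$ is $[d]$. The curvature of $d$ at a vertex is $2\pi$ minus the cone angle. A statement holds for \emph{almost every} $d$ if, for each curvature function $K$, it holds for all $d$ of curvature $K$ with $[d]$ outside a null set. The symbol $\dim$ means topological dimension, with $\dim\emptyset=-1$. The unit disk is $\D$.

\section{Teichm\"uller spaces and pinching}

This section collects known results.

\subsection{Flat metrics with prescribed curvature}

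Fix $K:V\to(-\infty,2\pi)$ with sum $2\pi\chi(S)$, and extend it by zero to any finite set $U\supset V$.

\begin{theorem}[Gu--Luo--Sun--Wu \cite{glsw}]\label{glsw}
For each $X\in T(U)$ there is a PL metric $d_K(X)$ on $(S,U)$, unique up to scaling and isotopy, that has curvature $K$ and satisfies $X(d_K(X),U)=X$.
\end{theorem}

Let $\Phi_K(X)\in T(U)$ be the conformal structure of $d_K(X)$. It is shown in \cite[\S\S4--5]{glsw} that the curvature is a $C^1$ function of the decorated hyperbolic surface, and that its derivative in the decoration has only the scaling in its kernel. By the implicit function theorem, the metric $d_K(X)$ of unit area is a $C^1$ function of $X$. Piecewise affine maps show that the conformal structure is a locally Lipschitz function of the edge lengths. Hence $\Phi_K$ is locally Lipschitz.

We also use that a PL metric on $(S,V)$ is determined, up to scaling and isotopy, by its curvature and its point in $T(V)$ \cite{troyanov}.

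\subsection{Convergence along a multicurve}

Let $\Lambda$ be a possibly empty system of disjoint, pairwise non-isotopic, essential, non-peripheral simple closed curves in $S-U$. A sequence $Y_j\in T(U)$ \emph{converges along} $\Lambda$ if two conditions hold. First, the lengths of the curves of $\Lambda$ tend to $0$. Second, each component $\Sigma$ of $S-U-\Lambda$ has a complete finite area hyperbolic metric $Y_\Sigma$ such that the $Y_j$-length of every closed curve in $\Sigma$ tends to its $Y_\Sigma$-length. This is convergence in the augmented Teichm\"uller space.

Call $\Lambda$ \emph{inessential} if each of its curves bounds a disk containing at most one point of $V$. The complement of the maximal such disks is then the \emph{main component}. Shrink each maximal disk to a point, taking the point of $V$ if it contains one. The limit on the main component becomes a point of $T(U_\infty)$ for some $U_\infty\supset V$, called the \emph{main limit}.

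The following facts are standard. They come from Fenchel--Nielsen coordinates, the collar lemma, and the continuity of forgetful maps on the Deligne--Mumford compactification; see \cite{hk} and \cite[Ch.~X, XV]{acg}.

\begin{itemize}
\item[(P1)] Every sequence has a subsequence that converges along some $\Lambda$ after mapping classes are applied. If the lengths of $\Lambda$ tend to $0$ and each simple closed curve disjoint from $\Lambda$ has bounded length, a subsequence converges along $\Lambda$ with no change of marking.
\item[(P2)] Suppose $Y_j$ converges along $\Lambda$. For some $\epsilon>0$ and all large $j$, the simple closed geodesics shorter than $\epsilon$ are those of $\Lambda$. For each component $\Sigma$ we can write $Y_j=\D/\Gamma_j$ and $Y_\Sigma=\D/\Gamma$ so that $\Gamma_j\to\Gamma$ geometrically and each $\gamma\in\Gamma=\pi_1(\Sigma)$ is the limit of the corresponding $\gamma_j\in\Gamma_j$. In particular, a compact subset of $\D$ that embeds in $Y_\Sigma$ embeds in $Y_j$ for large $j$.
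\item[(P3)] If $Y_j$ converges along an inessential $\Lambda$, its images in $T(V)$ converge to the image of the main limit.
\item[(P4)] Suppose $Y_j\to Y$ in $T(V)$, and finite sets $U_j\supset V$ of bounded cardinality converge to $U_\infty$ in the universal curve. After passing to a subsequence and applying isotopies fixing $V$, we have $U_j=U$, and $Y_j\in T(U)$ converges along an inessential $\Lambda$ with main limit $(Y,U_\infty)$.
\end{itemize}

\begin{theorem}[Wolpert \cite{wolpert}]\label{wolpert}
Any two points of $T(V)$ are joined by a unique Weil--Petersson geodesic, which depends continuously on its endpoints. The length of a closed curve is a convex function along it.
\end{theorem}

\section{Thurston's construction of domes}

\subsection{Maximal disks}

Let $\Sigma=S-U$ carry a M\"obius structure with developing map $\dev:\tilde\Sigma\to\hat\C$. A \emph{disk} is an open set $\Delta\subset\tilde\Sigma$ that $\dev$ maps bijectively onto a round disk. A point of the boundary circle of $\dev(\Delta)$ is \emph{ideal} if the inverse of $\dev|_\Delta$ does not extend continuously to it. If $\Delta$ has at least two ideal points, their convex hull in the hyperbolic metric of $\Delta$ is called a \emph{stratum}.

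\begin{theorem}[Thurston; Kulkarni--Pinkall \cite{kp}; see \cite{dumas}]\label{kp}
The strata partition $\tilde\Sigma$. The disk $\Delta_x$ whose stratum contains $x$ depends continuously on $x$. Among the disks containing $x$, it is the only one whose hyperbolic metric is smallest at $x$.
\end{theorem}

This smallest value defines the \emph{Thurston metric} $\tau$. Let $p(x)\in\H^3$ be the orthogonal projection of $\dev(x)$ to the plane spanned by the boundary of $\dev(\Delta_x)$.

\subsection{Admissible structures}

A M\"obius structure $\sigma$ on $Y\in T(U)$ is \emph{admissible} if it is of one of two types.

\begin{itemize}
\item[(M)] Its charts are restrictions of a meromorphic function $f$ on $Y$ with no critical point in $S-U$. Its \emph{size} is $\deg f$.
\item[(F)] Its charts are local isometries to $\C$ of a flat conformal metric on $S-U$. Near each $v\in U$ the metric has the form $e^{H}|\zeta|^{a_v}|d\zeta|$, where $a_v\in\R$ and $H$ is harmonic. Its \emph{size} is $\sum|a_v|$.
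\end{itemize}
PL metrics are the structures of type (F) with all $a_v>-1$. Each lift of a vertex $v$ has a \emph{value} in $\hat\C$. It is the limit of $\dev$ at that lift, except that we take it to be $\infty$ in type (F) when $a_v\leq-1$.

\begin{proposition}\label{dome}
Let $\sigma$ be admissible. There are a triangulation $\T$ of $(S,U)$ and numbers $\theta_e\geq0$ that cut $\Sigma$ into the following pieces: for each face, an ideal triangle lying in a stratum; and for each edge $e$, a lune $\{0\leq\arg w\leq\theta_e\}$ whose interior is foliated by strata.

Collapsing the lunes gives a complete finite area hyperbolic surface $X(\sigma,U)\in T(U)$. Its shear coordinates on $\T$ are the logarithms of the moduli of the cross ratios of the values of the vertices. For a PL metric $d$ it is $X(d,U)$.
\end{proposition}

This is Thurston's grafting description in a case where the lamination is finite. A proof is given in the appendix. We call $X(\sigma,U)$ the \emph{dome} of $\sigma$.

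Let $\kappa:\tilde\Sigma\to\H^2$ be the collapsing map onto the universal cover of the dome. On a triangle, $\tau$ is the hyperbolic metric of its disk, and on a lune it is $|dw|/|w|$. The following properties are then immediate.

\begin{itemize}
\item[(D1)] $\kappa$ is $1$-Lipschitz for $\tau$, and it is a locally uniform limit of orientation preserving homeomorphisms.
\item[(D2)] $p=\beta\circ\kappa$, where the bending map $\beta:\H^2\to\H^3$ is $1$-Lipschitz. The map $p$ embeds each stratum isometrically.
\item[(D3)] $\kappa\circ\gamma=\operatorname{hol}(\gamma)\circ\kappa$ for deck transformations $\gamma$, where $\operatorname{hol}$ is the holonomy of the dome.
\end{itemize}

\section{Domes of degenerating surfaces}

\begin{theorem}\label{pinch}
Let $\sigma_j$ be admissible structures of bounded size on $Y_j\in T(U)$, with domes $X_j$.

(a) Suppose $Y_j$ converges along $\Lambda$. After passing to a subsequence, $\sigma_j$ converges on each component $\Sigma$ to an admissible structure $\sigma_\Sigma$ on $Y_\Sigma$. In type (F) the metrics converge after scaling. Moreover $X_j$ converges along $\Lambda$, and its limit on $\Sigma$ is the dome of $\sigma_\Sigma$.

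(b) If $X_j$ converges along $\Lambda$, so does a subsequence of $Y_j$.
\end{theorem}

\subsection{Compactness of admissible structures}

Fix a component $\Sigma$ and use the coverings by $\D$ in (P2). Convergence of structures means locally uniform convergence of suitable developing maps on $\D$.

\begin{lemma}\label{compact}
A subsequence of $\sigma_j$ converges to an admissible structure on $Y_\Sigma$. In type (F) the metrics converge after scaling.
\end{lemma}

\begin{proof}
We may assume that all $\sigma_j$ have the same type and have size at most $N$.

\emph{Type (M).} Let $G_j$ be the lift of $f_j$ to $\D$. Let $B\subset\D$ be a closed round disk that embeds in $Y_\Sigma$. For large $j$, $G_j$ is locally injective and at most $N$-valent on $B$. We show by Zalcman's rescaling method that the Schwarzians $\mathcal S G_j$ are locally bounded in the interior of $B$.

Suppose not. Let $\zeta_j$ maximize $\operatorname{dist}(\zeta,\partial B)^2|\mathcal SG_j(\zeta)|$ on $B$, and pass to a subsequence along which the maxima tend to infinity. Put $r_j=|\mathcal SG_j(\zeta_j)|^{-1/2}$. The Schwarzians of $w\mapsto G_j(\zeta_j+r_jw)$ have modulus $1$ at $0$ and are bounded on compact subsets of $\C$. After M\"obius normalization, a subsequence converges to a locally injective meromorphic function on $\C$ whose Schwarzian does not vanish at $0$. This function is at most $N$-valent by Hurwitz's theorem, so it is rational. A rational function with no critical point in $\C$ is a M\"obius transformation, which is a contradiction.

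So a normalized subsequence of $G_j$ converges on $\D$ to a locally injective function. The limit is $\Gamma$-invariant. By (P2) and Hurwitz's theorem it is at most $N$-valent on $Y_\Sigma$. By Picard's theorem it extends meromorphically across the punctures.

\emph{Type (F).} We first prove an estimate for a single structure. Write the flat metric as $e^\varphi$ times the hyperbolic metric. Then $\varphi$ has hyperbolic Laplacian $-1$. In the cusp coordinate at $v$,
\[
\varphi=(a_v+1)\log|\zeta|+\log\log(1/|\zeta|)+\text{a smooth function}.
\]
So the level sets of $\varphi$ are compact. By the divergence theorem, the flux of $\nabla\varphi$ through a regular level is at most $C=2\pi|\chi(S-U)|+2\pi\sum|a_v+1|$. The coarea formula gives
\begin{equation}\label{energy}
\int_{\{m<\varphi<M\}}|\nabla\varphi|^2\leq C(M-m)\qquad\text{for all } m<M.
\end{equation}

Let $\alpha:\D\to S-U$ be injective and holomorphic. Let $e^{H}|d\zeta|$ and $e^{H_0}|d\zeta|$ be the pullbacks of the flat and the hyperbolic metric. Then $H$ is harmonic and $\varphi\circ\alpha=H-H_0$. Apply the Koebe distortion theorem to a lift of $\alpha$ that fixes $0$. It shows that the oscillation of $H_0$ on $\{|\zeta|\leq1/2\}$ is at most an absolute constant $c$.

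Let $m$ and $M$ be the minimum and maximum of $\varphi\circ\alpha$ on $\{|\zeta|\leq1/4\}$. By the maximum principle for $H$, on each circle $|\zeta|=s$ with $1/4\leq s\leq1/2$ the function $\varphi\circ\alpha$ takes a value at least $M-c$ and a value at most $m+c$. Truncate $\varphi\circ\alpha$ to the range $[m,M]$, apply the Cauchy--Schwarz inequality on each circle, and integrate in $s$. With (\ref{energy}) this gives
\[
\frac{\log2}{2\pi}\,\max(M-m-2c,\,0)^2\leq C(M-m).
\]
Hence the oscillation of $H$ on $\{|\zeta|\leq1/4\}$ is at most a constant $C'$ that depends only on $N$ and $\chi(S-U)$.

By (P2), the harmonic logarithmic densities of the flat metrics $\sigma_j$ on $\D$ have locally bounded oscillation. After scaling, a subsequence converges smoothly to a flat metric on $Y_\Sigma$. Again by (P2), the limit obeys the bound $C'$ on every embedded disk.

Write the limit as $e^H|d\zeta|$ near a puncture. A circle $|\zeta|=s$ is covered by a bounded number of disks of radius $s/4$ centered on it, and the concentric disks of radius $s$ avoid the puncture. So the oscillation of $H$ on these circles is bounded as $s\to0$. Therefore the Laurent expansion of $H$ has no negative terms, and $H$ is $a\log|\zeta|$ plus a function harmonic at $0$.
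\end{proof}

\subsection{Continuity of domes}

\begin{lemma}\label{cont}
Suppose $\sigma_j$ converges to an admissible structure $\sigma$ on $Y_\Sigma$. Then the $X_j$-length of each closed curve in $\Sigma$ converges to its length in the dome of $\sigma$.
\end{lemma}

\begin{proof}
It suffices to prove this for a subsequence. Objects belonging to $\sigma_j$ carry the index $j$. We regard $\tau$ and $\tau_j$ as densities on $\D$.

Let $x_j\to x$ in $\D$. Take a round disk with closure inside $\dev(\Delta_x)$ that contains $\dev(x)$. For large $j$ it is the image of a disk of $\sigma_j$ containing $x_j$. Hence $\limsup\tau_j(x_j)\leq\tau(x)$.

Let $\alpha_j:\D\to\D$ parametrize the extremal disk of $\sigma_j$ at $x_j$, with $\alpha_j(0)=x_j$ and $\alpha_j'(0)=2/\tau_j(x_j)$. A subsequence converges to a map $\alpha:\D\to\D$ with $\alpha'(0)\geq2/\tau(x)$. The map $\dev\circ\alpha$ is a non-constant limit of M\"obius transformations, so $\alpha$ parametrizes a disk of $\sigma$. By theorem \ref{kp} this disk is $\Delta_x$. It follows that $\tau_j\to\tau$ and $p_j\to p$ locally uniformly.

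Normalize the covers of the domes so that $\kappa_j(0)$ is a fixed point of $\H^2$. By (D1) and (D2), a subsequence satisfies $\kappa_j\to\kappa'$ and $\beta_j\to\beta'$. Here $\kappa'$ is $1$-Lipschitz for $\tau$, $\beta'$ is $1$-Lipschitz, and $\beta'\circ\kappa'=p$. Since $p$ embeds each stratum of $\sigma$ isometrically, so does $\kappa'$, and $\beta'$ is injective on the image of the stratum.

Two leaves of the same lune of $\sigma$ are at bounded distance in $\tau$. Their images under $\kappa'$ are complete geodesics at bounded distance, so they are equal. The map $\beta'$ is injective on this geodesic, and $p$ is constant on the fibers of $\kappa$. Hence $\kappa'$ is constant on these fibers too. Thus $\kappa'=\iota\circ\kappa$, where $\iota:\H^2\to\H^2$ is isometric on each closed triangle of the dome of $\sigma$.

By (D1), $\kappa'$ is a locally uniform limit of orientation preserving homeomorphisms. So it preserves orientation inside each triangle. Two orientation preserving isometries that agree along a geodesic are equal. Therefore $\iota$ is an isometry of $\H^2$.

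Finally, let $\gamma_j\to\gamma$ as in (P2). By (D3),
\[
\operatorname{hol}_j(\gamma_j)\circ\kappa_j=\kappa_j\circ\gamma_j\longrightarrow\iota\circ\operatorname{hol}(\gamma)\circ\kappa .
\]
So $\operatorname{hol}_j(\gamma_j)\to\iota\operatorname{hol}(\gamma)\iota^{-1}$, and the translation lengths converge.
\end{proof}

\begin{proof}[Proof of theorem \ref{pinch}]
(a) Apply lemmas \ref{compact} and \ref{cont} to each component. Each curve of $\Lambda$ is peripheral in some component. The dome of $\sigma_\Sigma$ has only cusps, by proposition \ref{dome}. So the $X_j$-lengths of the curves of $\Lambda$ tend to $0$.

(b) By (P1), we may assume that $g_jY_j$ converges along some $\Lambda'$, where the $g_j$ are mapping classes. By (a), we may assume that $g_jX_j$ converges along $\Lambda'$. Comparing short curves by (P2) gives $g_j\Lambda=\Lambda'$ for large $j$. Hence the $Y_j$-lengths of $\Lambda$ tend to $0$.

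Let $\gamma$ be a simple closed curve disjoint from $\Lambda$. Then $g_j\gamma$ is disjoint from $\Lambda'$ and has bounded length in $g_jX_j$. So it ranges over finitely many isotopy classes, and it has bounded length in $g_jY_j$. Thus $\gamma$ has bounded length in $Y_j$, and (P1) completes the proof.
\end{proof}

\section{A proof of the main theorem}

Fix $K$ as in \S2.1. A point $z\in\Z$ determines a complex structure $Y_z$, a set $U_z\supset V$, and an admissible structure $\sigma_z$. The cardinality of $U_z$ and the size of $\sigma_z$ are bounded on $\Z$. Define
\[
\psi:\Z\to T(V),\qquad \psi(z)=\text{the image in $T(V)$ of }\ \Phi_K\big(X(\sigma_z,U_z)\big).
\]
This does not depend on the representative of $z$.

\begin{lemma}\label{fiber}
If $d$ has curvature $K$, then $\Z(d)=\psi^{-1}([d])$.
\end{lemma}

\begin{proof}
The metric $d'=d_K(X(\sigma_z,U_z))$ is flat at the inserted vertices. So it is a PL metric on $(S,V)$ of curvature $K$, and $\psi(z)=[d']$. If $[d']=[d]$, then an isotopy fixing $V$ carries $d'$ to a multiple of $d$. It carries the given representative of $z$ to one with $X(\sigma_z,U_z)=X(d,U_z)$. Conversely, if this equation holds, then $d'$ is a multiple of $d$ up to isotopy, by the uniqueness in theorem \ref{glsw}.
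\end{proof}

\subsection{The map $\psi$ is continuous}

Let $z_j\to z$. It suffices to show that $\psi(z_j)\to\psi(z)$ along a subsequence. The sets $U_{z_j}$ converge to $U_z$, and $\sigma_{z_j}\to\sigma_z$ away from $U_z$. By (P4), we may assume that $U_{z_j}=U$ and that $Y_{z_j}$ converges along an inessential $\Lambda$, with main limit $(Y_z,U_z)$. By theorem \ref{pinch}(a), the domes $X_j$ converge along $\Lambda$ with main limit $X=X(\sigma_z,U_z)$.

The metrics $d_j=d_K(X_j)$ are admissible structures of constant size with domes $X_j$. By theorem \ref{pinch}(b), we may assume that their conformal structures $\Phi_K(X_j)$ converge along $\Lambda$. By theorem \ref{pinch}(a), the rescaled metrics $d_j$ converge on the main component to a metric $d_\infty$ of type (F) whose dome is $X$.

Take a small loop around a puncture $v\in U_z$ of the main limit. The disk that it bounds in $S$ has total $d_j$-curvature $K(v)$. By the Gauss--Bonnet formula, the loop has total geodesic curvature $2\pi-K(v)$ in each $d_j$, and hence in $d_\infty$. So $1+a_v=1-K(v)/2\pi>0$, and $d_\infty$ is a PL metric of curvature $K$. By theorem \ref{glsw}, $d_\infty=d_K(X)$. Thus the main limit of $\Phi_K(X_j)$ is $\Phi_K(X)$, and (P3) gives $\psi(z_j)\to\psi(z)$.

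\subsection{The map $\psi$ is properly homotopic to $\pi$}

Let $s\mapsto\Psi(z,s)$, $0\leq s\leq1$, be the Weil--Petersson geodesic from $\pi(z)$ to $\psi(z)$. By theorem \ref{wolpert} and \S5.1, $\Psi$ is continuous. We show that it is proper.

Suppose the points $\Psi(z_j,s_j)$ lie in a compact set $C$. Since $\pi$ is proper, it suffices to find a convergent subsequence of $\pi(z_j)$. We may assume that $U_{z_j}=U$. Let $X_j$ be the domes. By (P1), we may assume that $g_jY_{z_j}$ converges along some $\Lambda$, where the $g_j$ are mapping classes of $(S,U)$. Apply theorem \ref{pinch}(a) to $\sigma_{z_j}$, and then theorem \ref{pinch}(b) to $d_K(X_j)$. After passing to a subsequence, $g_j\Phi_K(X_j)$ also converges along $\Lambda$.

Suppose some $\gamma\in\Lambda$ is essential and non-peripheral in $S-V$. By the Schwarz lemma, filling in punctures decreases hyperbolic length. So the length of $\gamma$ tends to $0$ in both $g_j\pi(z_j)$ and $g_j\psi(z_j)$. By convexity it tends to $0$ in $g_j\Psi(z_j,s_j)$. This is impossible, because the systole has a positive lower bound on $C$ and is invariant under mapping classes.

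Hence $\Lambda$ is inessential. By (P3), both $g_j\pi(z_j)$ and $g_j\psi(z_j)$ converge in $T(V)$. The geodesics joining them lie in a compact set $C'$, and $g_jC$ meets $C'$. By proper discontinuity, the $g_j$ induce only finitely many mapping classes of $(S,V)$. So $\pi(z_j)$ has a convergent subsequence.

\subsection{Existence and the algebraic count}

We prove parts (a) and (c) of theorem \ref{main}, taking $K$ to be the curvature of $d$. By lemma \ref{fiber} and \S5.2, $\Z(d)$ is compact.

If $\Z$ has pure dimension $t$, it has a fundamental class in Borel--Moore homology. The algebraic number of points of $\Z(d)$ means the degree of $\psi$ with respect to this class. When $\Z(d)$ is finite, it is the sum of the local degrees. Properly homotopic maps have the same degree, and the degree of the holomorphic map $\pi$ is the number of points in a generic fiber. This proves (c).

Assume now the hypothesis of (a). The set $\Z$ has countably many irreducible components, and the image of each is a closed analytic subset of $T(V)$. Looking at the fiber over a very general point, we find a component $\Z_0$ that maps onto $T(V)$ and has dimension $t+r'$ with $r'\geq r$. Let $\eta\in H^{2r'}(\Z_0;\Q)$ be the $r'$-th power of the Chern class of a relatively ample line bundle. In Borel--Moore homology,
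\begin{equation}\label{degree}
\psi_*([\Z_0]\cap\eta)=\pi_*([\Z_0]\cap\eta)=N\,[T(V)],
\end{equation}
where $N>0$ is the integral of $\eta$ over a generic fiber of $\pi|_{\Z_0}$.

Suppose $\dim\Z_0(d)<2r'$, which includes the case that $\Z_0(d)$ is empty. Then the \v Cech cohomology of $\Z_0(d)$ vanishes in degree $2r'$. So $\eta$ vanishes on a neighborhood of $\Z_0(d)$ in $\Z_0$. Since $\psi$ is proper, this neighborhood contains $\Z_0\cap\psi^{-1}(B)$ for some open ball $B$ about $[d]$. Restricting (\ref{degree}) to $B$ gives $N[B]=0$, a contradiction. This proves (a).

\subsection{The dimension for almost every metric}

Partition $\Z$ into countably many connected complex submanifolds on which the following are constant: the pattern of coincidences among the points of $V$ and of the divisors, all their multiplicities, and, for pencils, the multiplicities of the base points. Cover each submanifold by countably many small coordinate balls $M$. Over $M$ we identify all the pairs $(S,U_z)$ with one pair $(S,U)$.

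The values of the lifted vertices are holomorphic functions of $z\in M$. For pencils they are the numbers $f_z(v)$. For differentials each is either $\infty$ or a convergent integral of $q_z^{1/k}$.

For a triangulation $\T$ of $(S,U)$, let $M_\T$ be the set of $z\in M$ for which $\T$ is as in proposition \ref{dome}. There are countably many such sets, and they cover $M$. By that proposition, the dome is given on $M_\T$ by real analytic expressions in $z$. Since $\Phi_K$ is locally Lipschitz, $\psi$ is locally Lipschitz on $M_\T$.

Put $\mu=2(\dim_\C\Z-t)$. If $\mu<0$, it follows that $\psi(\Z)$ is a null set. If $\mu\geq0$, apply Eilenberg's inequality \cite[2.10.25]{federer}. It shows that for almost every $y\in T(V)$, the set $\psi^{-1}(y)\cap M$ has $\sigma$-finite $\mu$-dimensional Hausdorff measure for every $M$. By Szpilrajn's theorem and the countable sum theorem \cite{hw}, $\dim\psi^{-1}(y)\leq\mu$. This proves (b) and completes the proof of theorem \ref{main}. \qed

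\section{Pencils and differentials}

\begin{lemma}\label{count}
The pencils in $\G_D$ with at most $m$ inserted vertices form a closed analytic subset of complex dimension at most $n+m-3$.
\end{lemma}

\begin{proof}
The condition on $R$ is closed and analytic. Work on a ball $M$ as in \S5.4. The function $f_z$ is an unbranched covering over the complement of $f_z(U)$, and $\chi(S-U)<0$. So $f_z(U)$ has at least three points, and we may locally normalize three of the values. The others define a holomorphic map to $\hat\C^{|U|-3}$. Its fibers are countable: there are finitely many coverings of bounded degree with given branch values, finitely many choices of $U$ and of the base divisor, and countably many markings.
\end{proof}

\begin{proof}[Proof of theorem \ref{bn}]
(a) Lemma \ref{count} with $m=2D+2g-2$ gives $\dim_\C\G_D\leq t+\rho$. For $\rho\geq0$, the pencils of degree $D$ on any curve form a non-empty variety of dimension at least $\rho$ \cite[Ch.~V]{acgh}. Now apply theorem \ref{main}(a) and (b).

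(b) Let $\Z\subset\G_D$ be defined by $R\geq v_1+\dots+v_\rho$. By a theorem of Eisenbud and Harris \cite[Theorem 5.42]{hm}, a general pointed curve has such a pencil if the $(\rho+g)$-th power of the hyperplane class of the Grassmannian $Gr(2,D+1)$ is non-zero. This holds because $\rho+g=2D-2$ is the dimension of the Grassmannian. Since $\pi$ is proper, every fiber of $\Z$ is non-empty, and theorem \ref{main}(a) applies. The number of inserted vertices is at most $\deg R-\rho=3g$.

(c) Every discrete meromorphic function comes from a realized pencil with the same set $U$: add a base point at each inserted vertex that is not critical. If $m<3g$, then $n+m-3<t$. Apply lemma \ref{count} and theorem \ref{main}(b) for each $D$.
\end{proof}

The set $\Z$ in the proof of (b) has pure dimension $t$. Indeed, its dimension is at most $t$ by lemma \ref{count}, and it is cut out by $\rho$ equations in $\G_D$, whose components have dimension at least $t+\rho$ \cite[Ch.~XXI]{acg}. The counts stated after theorem \ref{bn} therefore follow from theorem \ref{main}(c) and the classical counts of Castelnuovo \cite[Ch.~V]{acgh} and Goldberg \cite{goldberg}. In genus $0$ the divisor $R=v_1+\dots+v_{2D-2}$ is reduced, so there are no base points and the degree is exactly $D$.

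\begin{proof}[Proof of theorem \ref{rr}]
Let $\Z\subset\DD_{k,\deg P}$ be defined by $B=P$. It is a bundle of projective spaces of dimension $h-1$ over $T(V)$. So (a) follows from theorem \ref{main}(a) and (b).

The further condition $A\geq E$ consists of $h-1$ linear equations on each fiber, so it has a solution on each fiber. Theorem \ref{main}(a) gives a realized solution. The number of inserted vertices is at most
\[
\deg(A-E)=k(2g-2)+\deg P-h+1 .
\]
By the Riemann--Roch theorem this is at most $g$, and it equals $g-1$ when $k=1$ and $P=0$.
\end{proof}

\section{Two questions}

Theorem \ref{main} compares homology classes and leaves the topology of $\Z(d)$ open. For instance, is the space of discrete holomorphic $1$-forms, up to constant factors, homeomorphic to $\C P^{g-1}$ for every $d$?

Our method describes a linear system by the M\"obius structure that it induces, and this restricts it to pencils and differentials. It would be interesting to find a discrete notion of holomorphic map to $\C P^r$, $r\geq2$, for which the Brill--Noether theorem holds.

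\section*{Appendix: A proof of proposition \ref{dome}}

A \emph{cusp} of $\tilde\Sigma$ is a lift of a vertex, that is, a component of the preimage of a small punctured neighborhood of it.

\emph{Step 1. Ideal points are values of cusps.} Let a geodesic ray of a disk $\Delta$ end at an ideal point $\xi$. In type (M), or in type (F) with $\xi\neq\infty$, the ray has finite length for the pulled back round metric or the flat metric. So its projection converges in $S$. The limit lies in $U$ because $\xi$ is ideal, and $\xi$ is the value of the cusp that the ray enters. Near this cusp, $\dev$ is a covering of a punctured disk about $\xi$. Hence $\xi$ is an isolated ideal point.

In type (F) with $\xi=\infty$, the disk is a half-plane. There is a vertex with $a_v>-1$, since $\sum a_v=2g-2>-|U|$. The distance from the ray to such vertices tends to infinity. So the ray converges to a vertex with $a_v\leq-1$, whose value is $\infty$.

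Thus each stratum is a geodesic or an ideal polygon. The vertices of a polygon can accumulate only at $\infty$, and only in type (F).

\emph{Step 2. There are finitely many lunes.} Call the one-dimensional strata and the sides of the polygons \emph{arcs}. Each arc joins two cusps with different values, and different arcs are disjoint. So the arcs project to disjoint essential simple arcs in $\Sigma$, and these fall into finitely many homotopy classes.

Two arcs joining the same cusps bound a strip that reaches no other cusp. Every stratum inside the strip therefore joins the same two cusps. These strata develop onto circular arcs with common endpoints, so the strip is a lune. At least one end of the lune is a vertex of type (M) or a vertex with $a_v>-1$. The total angle at that vertex is finite, and it bounds the angle of the lune.

The disk of an arc inside a lune contains the circular arcs making an angle less than $\pi/2$ with it. By this and the continuity of $\Delta_x$, a limit of arcs joining two given cusps is again such an arc. Hence each homotopy class fills one closed lune, possibly of angle $0$. The rest of $\Sigma$ consists of the interiors of the polygons.

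\emph{Step 3. The hyperbolic surface.} Each polygon has finitely many sides modulo its stabilizer. A finite polygon has trivial stabilizer, and we triangulate it by diagonals. An infinite polygon lies in a half-plane and has an infinite cyclic group of translations as its stabilizer. We triangulate it by joining its finite vertices to $\infty$. The new edges receive the angle $0$. This gives $\T$ and the numbers $\theta_e$.

Glue the triangles by identifying the two sides of each lune through the rotation about its endpoints. The map $p$ sends the triangles to ideal triangles in $\H^3$ spanned by the values of their vertices. Adjacent images share an edge and are bent by $\theta_e$ along it. Bending does not change the shear, which gives the formula for the shear coordinates.

The holonomy of $\sigma$ around a vertex is trivial, or is a Euclidean isometry fixing the value of that vertex. So it preserves the horospheres centered at this value. These horospheres cut out closed horocycles around the vertex on the glued surface, which is therefore complete.

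For a PL metric, the disks with at least three ideal points are the Delaunay circumdisks. The moduli of the cross ratios are then the length cross ratios of a Delaunay triangulation. These are the exponentiated shear coordinates of $X(d,U)$, as observed by Bobenko, Pinkall and Springborn \cite{bps}. \qed

\end{document}
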